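\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{subsection}

\def\PP{\mathbb{P}} \def\FF{\mathbb{F}} \def\Aff{\mathbb{A}}
\def\OO{\mathcal{O}} \def\EE{\mathcal{E}}
\def\Disc{\mathrm{Disc}} \def\Res{\mathrm{Res}}

\title[Cusps of plane curves in positive characteristic]
{The maximal number of cusps of plane curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study the maximal number of ordinary cusps of a reduced plane curve of degree $d$ over an algebraically closed field of characteristic $p>0$. For every $d\geq 3$, this number is shown to be $\lfloor (d-1)^2/4\rfloor$ if $p=2$ and $\lfloor (d-1)^2/3\rfloor$ if $p=3$, and similar formulas are given for hypersurfaces. For every $p\geq 5$, curves with $(5/16-o(1))d^2$ cusps are obtained as factors of the discriminant of a binary cubic. The constant $5/16$ exceeds Langer's upper bound for complex curves with nodes and cusps.
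\end{abstract}

\maketitle

\section{Introduction}

Nodes and ordinary cusps are the two simplest singularities of a plane curve. A reduced curve of degree $d$ has at most $d(d-1)/2$ nodes, and a general union of lines has that many. The corresponding question for cusps is an old open problem. Given an algebraically closed field $k$ of characteristic $p$, denote by $\kappa_p(d)$ the largest number of ordinary cusps of a reduced curve of degree $d$ in $\PP^2_k$. The problem is to determine $\kappa_p(d)$, or at least the limit
$$\gamma_p:=\lim_{d\to\infty}\frac{\kappa_p(d)}{d^2}.$$
This limit exists, and Pl\"ucker's argument with polar curves gives $\gamma_p\leq 1/3$.

\medskip

Over the complex numbers, the problem goes back at least to Lefschetz \cite{Lef}. Zariski \cite{Zar} showed that Pl\"ucker's formulas are not the only constraint, by excluding curves of degree $8$ with $16$ cusps. Exact values are known only in small degrees. For curves with nodes and cusps, inequalities of Bogomolov--Miyaoka--Yau type bound the asymptotic ratio by $5/16$ (Hirzebruch and Ivinskis, see \cite{Hir}), and Langer \cite{Lan} lowered this bound to
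$$\frac{125+\sqrt{73}}{432}=0.3091\ldots$$
On the side of constructions, Hirano \cite{Hirano} reached the ratio $9/32$ by means of Kummer coverings. The best published value known to us is $283/960=0.2947\ldots$, due to Calabri, Paccagnan and Stagnaro \cite{CPS}.

In positive characteristic these inequalities are not available. The closest work that we know of concerns surfaces of one degree: Catanese \cite{Cat} and Catanese and Sch\"utt \cite{CS} proved that the maximal number of singular points of a normal quartic surface in characteristic $2$ is $14$. To our knowledge, $\gamma_p$ has not been determined in any characteristic.

\medskip

The aim of this paper is to solve the problem in characteristics $2$ and $3$, and to pass Langer's constant in all the other positive characteristics. We prove that, for all $d\geq 3$,
$$\kappa_2(d)=\left\lfloor \frac{(d-1)^2}{4}\right\rfloor, \qquad
\kappa_3(d)=\left\lfloor \frac{(d-1)^2}{3}\right\rfloor,$$
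both maxima being attained by irreducible curves, and that
$$\frac{5}{16}\leq \gamma_p\leq \frac{1}{3} \qquad \text{for all } p\geq 5.$$
We do not determine $\gamma_p$ for $p\geq 5$, and our methods give nothing new in characteristic zero.

\medskip

Section \ref{sec:prelim} gathers the local computations and the point count that we need. Section \ref{sec:small} treats the characteristics $2$ and $3$, where a cusp has a larger Tjurina number than usual. We bound the total Tjurina number of a hypersurface by that of a cone, and we show that the resulting bound on cusps is attained by strange hypersurfaces. This gives Theorem \ref{thm:exact}, which covers hypersurfaces in $\PP^n$ for all $n\geq 2$ if $p=3$, and for all even $n$ if $p=2$.

Section \ref{sec:large} is devoted to the case $p\geq 5$. We regard $\PP^2$ as the space of binary quadratic forms $R$, and use the Frobenius morphism to attach to $R$ a binary quartic $\varphi$ and a binary cubic $K$. Away from a fixed curve, the discriminant of $K$ is divisible by the cube of the resultant of $\varphi$ and $R$. The remaining factor is the equation of the curve of Theorem \ref{thm:large}.

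\medskip

Throughout, $k$ is algebraically closed of characteristic $p>0$.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Cusps and their Tjurina numbers}

Let $n\geq 2$ and let $f=f_2+f_3+\cdots$ be an element of $k[[u_1,\ldots,u_n]]$, where $f_i$ is homogeneous of degree $i$. Its \emph{Tjurina number} is
$$\tau(f):=\dim_k k[[u_1,\ldots,u_n]]/(f,\partial_1f,\ldots,\partial_nf).$$
A form is called \emph{nonsingular} if it has no nontrivial zero in common with all its partial derivatives.

\begin{defn}
The singularity $f=0$ is an \emph{ordinary cusp}, or simply a \emph{cusp}, if after a linear change of coordinates $f_2$ is a nonsingular quadratic form in $u_1,\ldots,u_{n-1}$ and the coefficient of $u_n^3$ in $f_3$ is nonzero.
\end{defn}

These conditions are preserved by changes of coordinates and by multiplication of $f$ by a unit. For $n=2$ they describe the usual singularity $u_1^2=u_2^3$.

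\begin{lem}\label{lem:tau}
A cusp has Tjurina number $3$ if $p=3$, and Tjurina number $4$ if $p=2$ and $n$ is even.
\end{lem}

\begin{proof}
Set $t:=u_n$ and let $c\neq 0$ be the coefficient of $t^3$ in $f$.

Assume that $p=3$. The equations $\partial_1f=\cdots=\partial_{n-1}f=0$ define a smooth curve with parameter $t$, on which $u_1,\ldots,u_{n-1}$ belong to $(t^2)$. On this curve $f\equiv ct^3$ modulo $t^4$. Since $3c=0$, the series $\partial_nf$ has no term in $t^2$, so that its restriction belongs to $(t^3)$. Hence $\tau(f)=3$.

Assume now that $p=2$ and $n$ is even. Setting $s:=u_{n-1}$, we can choose coordinates such that
\begin{equation}\label{eq:normalform}
f_2=u_1u_2+\cdots+u_{n-3}u_{n-2}+s^2.
\end{equation}
The equations $\partial_1f=\cdots=\partial_{n-2}f=0$ define a smooth surface with parameters $s,t$, on which $u_1,\ldots,u_{n-2}$ belong to $(s,t)^2$. The partial derivatives of a cubic form in $s,t$ have no term in $st$. Therefore, on this surface and modulo $(s,t)^3$,
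$$f\equiv s^2,\qquad \partial_tf\equiv ct^2+c's^2,\qquad \partial_sf\in ks^2+kt^2,$$
for some $c'\in k$. As $(s,t)^3=(s,t)(s^2,t^2)$, Nakayama's lemma shows that these three elements generate the ideal $(s^2,t^2)$. Hence $\tau(f)=4$.
\end{proof}

\subsection{The asymptotic number of cusps}

The following facts are classical. We include the proof to show that it works in positive characteristic.

\begin{lem}\label{lem:limit}
The limit $\gamma_p$ exists, it is the supremum of the ratios $\kappa_p(d)/d^2$, and $\gamma_p\leq 1/3$.
\end{lem}

\begin{proof}
Let $F=0$ be a reduced curve of degree $d\geq 3$. A general linear combination $G$ of the partial derivatives of $F$ has no common factor with $F$. On the branch of a cusp, $u_1$ and $u_2$ have orders $3$ and $2$, so that $G$ has order at least $3$. B\'ezout's theorem gives $3\kappa_p(d)\leq d(d-1)$.

Adding a general line shows that $\kappa_p$ is nondecreasing. If $m$ is prime to $p$, the map raising the three coordinates to the power $m$ is \'etale of degree $m^2$ outside the coordinate triangle. Pulling back a curve in general coordinates, we get $\kappa_p(md)\geq m^2\kappa_p(d)$. Every large integer $D$ satisfies $md\leq D<(m+2)d$ for such an $m$. It follows that $\liminf \kappa_p(D)/D^2\geq \kappa_p(d)/d^2$ for all $d$.
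\end{proof}

\subsection{The discriminant of a binary cubic}

Denote by $B_m$ the space of forms of degree $m$ in $k[X,Y]$. The discriminant of $K=k_0Y^3+k_1XY^2+k_2X^2Y+k_3X^3$ can be written as
\begin{equation}\label{eq:disc}
\Disc(K)=(k_1^2-4k_0k_2)(k_2^2-4k_1k_3)+2k_0k_1k_2k_3-27k_0^2k_3^2.
\end{equation}
Assume that $p\geq 5$. The cubes of linear forms make up a twisted cubic $C\subset\PP(B_3)$, and the tangent space at $L^3$ to the cone over $C$ is $L^2B_1$.

\begin{lem}\label{lem:transversal}
Assume that $p\geq 5$. Let $\psi$ be a morphism from a smooth surface $U$ to $\PP(B_3)$, and let $\xi\in U$ be such that $\psi(\xi)\in C$. If the induced map from $T_\xi U$ to the normal space of $C$ is injective, then the pull-back of the surface $\Disc=0$ has a cusp at $\xi$.
\end{lem}

\begin{proof}
Exchanging $X$ and $Y$ if necessary, we can work in the chart $k_3=1$. There, a cubic is uniquely written as $(X-cY)^3+a(X-cY)Y^2+bY^3$. The curve $C$ is given by $a=b=0$ and the discriminant is $-4a^3-27b^2$. By hypothesis, the pull-backs of $a$ and $b$ are local coordinates at $\xi$.
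\end{proof}

\subsection{The Hrushovski--Lang--Weil estimate}

We will use the following case of a theorem of Hrushovski \cite{Hru}. A geometric proof has been published by Shuddhodan and Varshavsky \cite{SV}. We write $x^{(q)}$ for the point obtained by raising the coordinates of $x$ to the power $q$.

\begin{thm}[\cite{Hru,SV}]\label{thm:HLW}
Let $U$ be an irreducible affine variety of dimension $r$ over $\overline{\FF}_p$, defined over $\FF_{q_0}$, and let $Z\subset U\times U$ be a closed irreducible subvariety. Assume that both projections $Z\to U$ are dominant and quasi-finite, that the first one has degree $\delta$ and that the second one is separable. Then, as $q$ tends to infinity among the powers of $q_0$,
$$\#\{x\in U(\overline{\FF}_p) : (x,x^{(q)})\in Z\}=\delta q^r+O(q^{r-1/2}).$$
\end{thm}

\section{The number of cusps in characteristics two and three}\label{sec:small}

In this section we fix integers $n\geq 2$ and $d\geq 3$. If $H\subset \PP^n$ is a hypersurface with finitely many singular points, we denote by $\tau(H)$ the sum of their Tjurina numbers. It is the length of the scheme defined by the equation of $H$ and its partial derivatives. We denote by $\kappa_p(n,d)$ the largest number of cusps of such a hypersurface of degree $d$, so that $\kappa_p(2,d)=\kappa_p(d)$.

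By the Euler sequence, the Chern polynomial of $\Omega^1_{\PP^{n-1}}(d)$ is $(1+(d-1)z)^n/(1+dz)$. Its top Chern class therefore has degree
\begin{equation*}
a(n,d):=\frac{(d-1)^n-(-1)^n}{d}.
\end{equation*}
The same integer occurs in the normalization of the discriminant of a form \cite{Dem,BJ}.

\subsection{An upper bound for the total Tjurina number}

The next bound is well known when $p$ does not divide $d$. We need it without this restriction.

\begin{lem}\label{lem:cone}
Let $h$ be a nonsingular form of degree $d$ in $A:=k[X_1,\ldots,X_n]$. Then
$$\dim_k A/(h,\partial_1h,\ldots,\partial_nh)\leq (d-1)^n+1.$$
\end{lem}

\begin{proof}
Set $I:=(\partial_1h,\ldots,\partial_nh)$. If $p\nmid d$, then $h\in I$ by Euler's identity. Thus $I$ is a complete intersection of colength $(d-1)^n$.

Assume that $p\mid d$. Then $\sum X_i\partial_ih=0$, so that the partial derivatives define a section of the bundle $\EE:=\Omega^1_{\PP^{n-1}}(d)$. Its zero scheme $Z$ does not meet the hypersurface $h=0$. Hence $Z$ is finite, of length $a(n,d)$. The ring $A/I$ has dimension one and $h$ is a parameter of degree $d$. Denoting by $I^{\mathrm{sat}}$ the saturation of $I$, we obtain
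\begin{equation}\label{eq:length}
\begin{aligned}
\dim_k A/(I,h)&=d\,a(n,d)+\dim_k (I:h)/I\\
&\leq (d-1)^n-(-1)^n+\dim_k I^{\mathrm{sat}}/I.
\end{aligned}
\end{equation}
It is enough to show that $I^{\mathrm{sat}}/I$ is zero for $n$ odd, and has dimension at most one for $n$ even.

If $n=2$, then $I=g\cdot(X_1,X_2)$ for some form $g$, and $I^{\mathrm{sat}}=(g)$. Assume that $n\geq 3$, and write $H^i_*$ for the direct sum of the cohomology groups of all the twists of a sheaf. By the Euler sequence, $I$ is the image of $H^0_*(\EE^\vee)$ in $H^0_*(\mathcal{I}_Z)=I^{\mathrm{sat}}$. Since $Z$ is finite, the Koszul complex
$$0\to \wedge^{n-1}\EE^\vee\to\cdots\to\wedge^2\EE^\vee\to\EE^\vee\to \mathcal{I}_Z\to 0$$
is exact. Splitting it into short exact sequences, we get
$$\dim_k I^{\mathrm{sat}}/I\leq\sum_{i=1}^{n-2}\dim_k H^i_*(\wedge^{i+1}\EE^\vee)
=\sum_{i=1}^{n-2}\dim_k H^i_*(\Omega^{n-2-i}_{\PP^{n-1}}).$$
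For $0<i<n-1$, the space $H^i_*(\Omega^j_{\PP^{n-1}})$ has dimension one if $j=i$ and vanishes otherwise. The only possible contribution thus comes from $2i=n-2$, as required.
\end{proof}

\begin{prop}\label{prop:tau}
If $H\subset\PP^n$ is a hypersurface of degree $d$ with finitely many singular points, then $\tau(H)\leq (d-1)^n+1$.
\end{prop}

\begin{proof}
By Bertini's theorem, we can assume that the hyperplane $X_0=0$ avoids the singular points and has a smooth intersection with $H$. Let $f\in A$ be the affine equation of $H$. Its part $h$ of degree $d$ is nonsingular, and $\tau(H)$ is the colength of $J:=(f,\partial_1f,\ldots,\partial_nf)$. The ideal generated by the highest degree forms of the elements of $J$ has the same colength as $J$. It contains $h$ and all the $\partial_ih$, so that Lemma \ref{lem:cone} applies.
\end{proof}

\subsection{Strange hypersurfaces}

Let $V$ be the space of forms of degree $d$ that belong to $k[X_0,\ldots,X_{n-1},X_n^p]$, and set $v:=(0:\cdots:0:1)$. Such forms define the classical strange hypersurfaces; see \cite{BH} for curves, and \cite{Cat,CS} for their use in constructing quartic surfaces with many nodes. To find the singularities of a general one, we use the linearity of the incidence variety in the coefficients, as in the theory of the discriminant \cite{Dem,BJ}.

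\begin{lem}\label{lem:general}
Assume that $p=3$, or that $p=2$ and $n$ is even. Let $H$ be the hypersurface defined by a general $F\in V$. Then,
\begin{itemize}
\item[\rm i)] every singular point of $H$ other than $v$ is a cusp,
\item[\rm ii)] the point $v$ is singular on $H$ only if $p=3$ and $d\equiv 2 \pmod 3$, and in this case its Tjurina number is $1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\xi\neq v$ be a point, say $\xi=(1:\xi_1:\cdots:\xi_n)$, and set $u_i:=X_i/X_0-\xi_i$. Since $(u_n+\xi_n)^p=u_n^p+\xi_n^p$, dehomogenization identifies $V$ with the space of polynomials $f$ of degree at most $d$ in $k[u_1,\ldots,u_{n-1},u_n^p]$. Such a polynomial is singular at $\xi$ if and only if the coefficients of $1,u_1,\ldots,u_{n-1}$ vanish. Consequently, the pairs $(F,\xi)$ with $F$ singular at $\xi$ form a vector bundle $W$ over $\PP^n\setminus\{v\}$, and $\dim W=\dim V$.

We claim that a general element of each fiber of $W$ has a cusp at $\xi$. If $p=3$, then $f_2$ is a general quadratic form in $u_1,\ldots,u_{n-1}$ and the coefficient of $u_n^3$ is nonzero, which proves the claim. If $p=2$, then $f_2=Q+b^2u_n^2$, where $b\neq 0$ and $Q$ is a general quadratic form in $u_1,\ldots,u_{n-1}$. A linear change of these variables brings $Q$ to the form \eqref{eq:normalform}, so that
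$$f_2=u_1u_2+\cdots+u_{n-3}u_{n-2}+(s+bu_n)^2.$$
We then have a cusp provided that $f_3(0,\ldots,0,b,1)\neq 0$. This holds in general because the coefficient of $s^3$ is arbitrary.

The pairs in $W$ that are not cusps thus form a constructible set of dimension less than $\dim V$. It does not dominate $V$, which gives i).

To prove ii), let $r$ be the remainder of $d$ modulo $p$. The lowest degree part of $F(X_0,\ldots,X_{n-1},1)$ is a general form of degree $r$. So $v\notin H$ if $r=0$, and $v$ is a smooth point if $r=1$. If $r=2$, then $p=3$ and this form is a nondegenerate quadratic form.
\end{proof}

\begin{lem}\label{lem:strangetau}
With the hypotheses of Lemma \ref{lem:general}, we have $\tau(H)=(d-1)^n$ if $p\nmid d$, and $\tau(H)=(d-1)^n-(-1)^n$ if $p\mid d$.
\end{lem}

\begin{proof}
The singular scheme of $H$ is finite by Lemmas \ref{lem:tau} and \ref{lem:general}. Notice that $\partial_nF=0$. If $p\nmid d$, Euler's identity shows that this scheme is defined by the $n$ forms $\partial_0F,\ldots,\partial_{n-1}F$, and we apply B\'ezout's theorem.

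If $p\mid d$, the projection $\pi:H\to\PP^{n-1}$ from $v$ is finite of degree $d$. Since $\sum_{i<n}X_i\partial_iF=0$, the singular scheme is the zero scheme of a section of $\pi^*\Omega^1_{\PP^{n-1}}(d)$. As $H$ is Cohen--Macaulay of dimension $n-1$, its length is $d\,a(n,d)$.
\end{proof}

\subsection{The exact value}

\begin{thm}\label{thm:exact}
For all $n\geq 2$ and $d\geq 3$, we have
$$\kappa_3(n,d)=\left\lfloor\frac{(d-1)^n+1}{3}\right\rfloor
\quad\text{and, if $n$ is even,}\quad
\kappa_2(n,d)=\left\lfloor\frac{(d-1)^n}{4}\right\rfloor.$$
These maxima are attained by a general member of $V$.
\end{thm}

\begin{proof}
Set $\tau_0:=3$ if $p=3$ and $\tau_0:=4$ if $p=2$. Lemma \ref{lem:tau} and Proposition \ref{prop:tau} give
$$\tau_0\,\kappa_p(n,d)\leq (d-1)^n+1.$$
Let $\kappa$ be the number of cusps of a general member of $V$. By Lemmas \ref{lem:general} and \ref{lem:strangetau}, we have $\tau_0\kappa\geq (d-1)^n-1$ in all cases. Since $\tau_0>2$, it follows that
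$$\kappa=\kappa_p(n,d)=\left\lfloor \frac{(d-1)^n+1}{\tau_0}\right\rfloor.$$
Finally, if $n$ is even then $(d-1)^n$ is congruent to $0$ or $1$ modulo $\tau_0$, and the term $+1$ can be omitted.
\end{proof}

\begin{cor}\label{cor:plane}
For all $d\geq 3$, we have $\kappa_2(d)=\lfloor (d-1)^2/4\rfloor$ and $\kappa_3(d)=\lfloor (d-1)^2/3\rfloor$, and both values are attained by irreducible curves. In particular, $\gamma_2=1/4$ and $\gamma_3=1/3$.
\end{cor}

\begin{proof}
Only irreducibility remains to be checked. The curve of Lemma \ref{lem:general} is unibranch everywhere, except for at most one node. If it were the union of two curves, their intersection number would be at most $1$. This is impossible for $d\geq 3$.
\end{proof}

\begin{exmp}
For $d=3,\ldots,8$, the values of $\kappa_2(d)$ are $1,2,4,6,9,12$ and those of $\kappa_3(d)$ are $1,3,5,8,12,16$. Thus the octic with $16$ cusps, excluded by Zariski over the complex numbers, exists in characteristic $3$. In the same characteristic, the maximal numbers of cusps of normal quartic, quintic and sextic surfaces are $9$, $21$ and $42$.
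\end{exmp}

\section{The number of cusps in characteristic at least five}\label{sec:large}

From now on $p\geq 5$. Since our purpose is to construct curves, we may assume that $k=\overline{\FF}_p$. Roots of binary forms are always taken in $\PP^1$. We will build a divisor on the square of a surface and restrict it to the graph of Frobenius. This last step is the device used on the square of a curve in the method of Stepanov and Bombieri \cite{Bom}.

\subsection{An equation between binary forms}

Consider the equation
\begin{equation}\label{eq:main}
\varphi^2=R^3S+PK,
\end{equation}
where $\varphi,R,S,P,K$ are binary forms of degrees $4,2,2,5,3$ respectively.

\begin{defn}
A solution of \eqref{eq:main} over $k$ is \emph{cuspidal} if $K=L^3$ for a nonzero linear form $L$, and $\varphi$ has no common root with $PL$.
\end{defn}

For a cuspidal solution, \eqref{eq:main} shows that $R$ has no common root with $\varphi$, $P$ or $L$. We need three properties of this equation. The first one is a factorization of the discriminant of $K$.

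\begin{lem}\label{lem:factor}
Let $\OO$ be a complete Noetherian local $k$-algebra with residue field $k$. Suppose given a solution of \eqref{eq:main} with coefficients in $\OO$ such that $\Disc(R)\Res(P,R)$ is a unit. Then $\Res(\varphi,R)^3$ divides $\Disc(K)$ in $\OO$.
\end{lem}

\begin{proof}
By Hensel's lemma, a substitution in $\mathrm{GL}_2(\OO)$ brings $R$ to $XY$. It multiplies resultants and discriminants by units. Now $P(0,1)$ and $P(1,0)$ are units, so that $P(X,1)$ and $P(1,Y)$ have invertible square roots in $\OO[[X]]$ and $\OO[[Y]]$. Write
$$\frac{\varphi(X,1)}{\sqrt{P(X,1)}}=\alpha_0+\alpha_1X+\alpha_2X^2+\cdots,\qquad
\frac{\varphi(1,Y)}{\sqrt{P(1,Y)}}=\beta_0+\beta_1Y+\beta_2Y^2+\cdots.$$
By \eqref{eq:main}, the squares of these series are congruent to $K(X,1)$ modulo $X^3$ and to $K(1,Y)$ modulo $Y^3$. In other words,
\begin{align*}
k_0&=\alpha_0^2, & k_1&=2\alpha_0\alpha_1, & k_2&=\alpha_1^2+2\alpha_0\alpha_2,\\
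k_3&=\beta_0^2, & k_2&=2\beta_0\beta_1, & k_1&=\beta_1^2+2\beta_0\beta_2.
\end{align*}
Hence $k_1^2-4k_0k_2=-8\alpha_0^3\alpha_2$ and $k_2^2-4k_1k_3=-8\beta_0^3\beta_2$. Substituting in \eqref{eq:disc}, we get
$$\Disc(K)=\alpha_0^3\beta_0^3\,(64\alpha_2\beta_2+8\alpha_1\beta_1-27\alpha_0\beta_0).$$
To conclude, $\alpha_0\beta_0$ and $\Res(\varphi,XY)=\pm\varphi(0,1)\varphi(1,0)$ differ by a unit.
\end{proof}

The second property says that a first-order deformation of a cuspidal solution, with $P$ and $S$ fixed, does not move the roots of $R$.

\begin{lem}\label{lem:rigid}
Suppose given a cuspidal solution of \eqref{eq:main}. Let $\dot\varphi\in B_4$, $\dot R\in B_2$ and $\dot K\in L^2B_1$ be such that
\begin{equation}\label{eq:linearized}
2\varphi\dot\varphi=3R^2\dot RS+P\dot K.
\end{equation}
Then $\dot R$ is a scalar multiple of $R$.
\end{lem}

\begin{proof}
Write $\dot K=L^2N$. Multiplying \eqref{eq:linearized} by $R$ and replacing $R^3S$ by $\varphi^2-PL^3$, we obtain
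$$\varphi\,(2R\dot\varphi-3\varphi\dot R)=PL^2\,(NR-3L\dot R).$$
The quartic $\varphi$ is prime to $PL$, so it divides the cubic $NR-3L\dot R$, which must therefore vanish. Since $L$ does not divide $R$, it divides $N$. The claim follows.
\end{proof}

The third property provides the numerator of the constant $5/16$.

\begin{lem}\label{lem:five}
For all $(P,R)$ in a dense open subset of $B_5\times B_2$, there exist five cuspidal solutions of \eqref{eq:main} whose quartics $\varphi$ are pairwise non-proportional.
\end{lem}

\begin{proof}
The statement is invariant under $\mathrm{GL}_2(k)$, and the orbit of $XY$ is dense in $B_2$. So it is enough to treat the case where $R=XY$ and $P$ is general.

Let $T\subset\Aff^6$ be the set of points $(a_0,a_1,a_2,b_0,b_1,b_2)$ with $a_0b_0\neq 0$. To such a point corresponds a unique quintic $P$ with
\begin{align*}
P(X,1)&\equiv (a_0+a_1X+a_2X^2)^2 \pmod{X^3},\\
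P(1,Y)&\equiv (b_0+b_1Y+b_2Y^2)^2 \pmod{Y^3},
\end{align*}
and the resulting morphism $T\to B_5$ is dominant. Given $t\in k^*$, set $L:=t^2X+Y$. We look for a quartic $\varphi$ such that
\begin{equation}\label{eq:jets}
\begin{aligned}
\varphi(X,1)&\equiv (a_0+a_1X+a_2X^2)\left(1+\tfrac32t^2X+\tfrac38t^4X^2\right) \pmod{X^3},\\
\varphi(1,Y)&\equiv t^3(b_0+b_1Y+b_2Y^2)\left(1+\tfrac32t^{-2}Y+\tfrac38t^{-4}Y^2\right) \pmod{Y^3}.
\end{aligned}
\end{equation}
Since $(1+\frac32z+\frac38z^2)^2\equiv(1+z)^3$ modulo $z^3$, these congruences imply that $X^3Y^3$ divides $\varphi^2-PL^3$. They thus yield a solution of \eqref{eq:main} with $K=L^3$.

The congruences \eqref{eq:jets} prescribe each coefficient of $\varphi$ once, except that of $X^2Y^2$, which is prescribed twice. The two values agree if and only if
\begin{equation}\label{eq:quintic}
3a_0t^5-8b_2t^4+12a_1t^3-12b_1t^2+8a_2t-3b_0=0.
\end{equation}
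At a general point of $T$ the left-hand side is a general quintic in $t$, so it has five distinct nonzero roots. Dividing the coefficients of $XY^3$ and $X^4$ in $\varphi$ by that of $Y^4$, we get $a_1/a_0+\frac32t^2$ and $t^3b_0/a_0$. These ratios determine $t$, so the five quartics are pairwise non-proportional.

It remains to check that $\Res(\varphi,PL)\neq 0$ for all five. Equation \eqref{eq:quintic} can be solved for $a_2$, so it defines an irreducible variety $T'\subset T\times k^*$ of dimension $6$. Consider the solution
$$L=X+Y,\quad \varphi=X^2Y^2+L^4,\quad P=L\,(2X^2Y^2+L^4),\quad R=S=XY.$$
It comes from a point of $T'$ with $t=1$: take for the $a_i$'s and the $b_i$'s the first three coefficients of $\varphi(X,1)(1+X)^{-3/2}$ and $\varphi(1,Y)(1+Y)^{-3/2}$. A common root of $\varphi$ and $PL$ would be a root of $XY$, whereas $\varphi(0,1)=\varphi(1,0)=1$. Hence $\Res(\varphi,PL)$ does not vanish identically on $T'$. Its zero locus has dimension at most $5$ and cannot dominate $T$.
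\end{proof}

\subsection{A correspondence on a quartic del Pezzo surface}

We now fix a quintic
$$P=\prod_{i=1}^5(X-e_iY),$$
with distinct $e_i\in k$, such that the conclusion of Lemma \ref{lem:five} holds for general $R$. This is possible because that conclusion is unaffected by scaling $P$. For a binary form $G$ we abbreviate $G(e_i,1)$ to $G(e_i)$, and we set $c_i:=\prod_{j\neq i}(e_i-e_j)^{-1}$.

Let $\widehat M\subset\Aff^5$ be the cone defined by
$$\sum_{i=1}^5c_ix_i^2=\sum_{i=1}^5c_ie_ix_i^2=0,$$
and let $M\subset\PP^4$ be the corresponding surface. Since the $e_i$'s are distinct, $M$ is a smooth complete intersection, hence irreducible. By Lagrange interpolation, $x$ belongs to $\widehat M$ if and only if there exists a form $R_x\in B_2$, necessarily unique, such that
$$R_x(e_i)=x_i^2,\qquad i=1,\ldots,5.$$
The morphism $\widehat M\to B_2$, $x\mapsto R_x$, is finite and surjective. The fibers of the induced morphism $M\to\PP(B_2)$ have at most $16$ points.

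Given $x,y\in\widehat M$, let $\varphi_{x,y}$ be the quartic such that $\varphi_{x,y}(e_i)=x_i^3y_i$ for all $i$. The form $\varphi_{x,y}^2-R_x^3R_y$ vanishes at the roots of $P$. So there is a unique cubic $K_{x,y}$ such that
\begin{equation}\label{eq:universal}
\varphi_{x,y}^2=R_x^3R_y+PK_{x,y}.
\end{equation}
The coefficients of $\varphi_{x,y}$ and $K_{x,y}$ are regular functions on $\widehat M\times\widehat M$, of bidegrees $(3,1)$ and $(6,2)$.

On the open subset of $M\times M$ where $\Res(\varphi_{x,y},PK_{x,y})\neq 0$, the cubic $K_{x,y}$ defines a morphism to $\PP(B_3)$. We denote by $\Gamma$ the scheme-theoretic inverse image of the twisted cubic $C$. Its points are the pairs for which \eqref{eq:universal} is a cuspidal solution.

\begin{prop}\label{prop:Gamma}
The scheme $\Gamma$ is smooth of pure dimension $2$, and its second projection to $M$ is \'etale. A general fiber of its first projection has at least five points.
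\end{prop}

\begin{proof}
Since $C$ is smooth of codimension $2$, every component of $\Gamma$ has dimension at least $2$. For the first assertion, it is thus enough to show that the second projection is injective on tangent spaces. A vector in the kernel lifts to a tangent vector $(\dot x,0)$ to $\widehat M\times\widehat M$. Differentiating \eqref{eq:universal} along it, we get \eqref{eq:linearized} with $\dot K\in L^2B_1$. By Lemma \ref{lem:rigid}, there exists $c\in k$ such that $2x_i\dot x_i=cx_i^2$ for all $i$. No $x_i$ is zero, because $\varphi_{x,y}(e_i)\neq 0$. Hence $\dot x$ is proportional to $x$, and its image in the tangent space of $M$ is zero.

Now let $x\in\widehat M$ be general, and take a cuspidal solution $(\varphi,R_x,S,P,K)$. Set $y_i:=\varphi(e_i)/x_i^3$. Then $y_i^2=S(e_i)$ by \eqref{eq:main}, so that $y\in\widehat M$, $R_y=S$ and $\varphi_{x,y}=\varphi$. The five solutions of Lemma \ref{lem:five} therefore give five distinct points of $\Gamma$ above $x$.
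\end{proof}

Set $\Delta(R):=\Disc(R)\Res(P,R)$. This is a nonzero form of degree $7$ on $B_2$.

\begin{cor}\label{cor:count}
There is a finite field $\FF_{q_0}$ containing the $e_i$'s with the following property. As $q$ tends to infinity among the powers of $q_0$, there are at least $5q^2-O(q^{3/2})$ points $x\in M$ such that $(x,x^{(q)})\in\Gamma$ and $\Delta(R_x)\neq 0$.
\end{cor}

\begin{proof}
Let $\Gamma_1,\ldots,\Gamma_l$ be the components of $\Gamma$ that dominate the first factor. By Proposition \ref{prop:Gamma} they are disjoint, their second projections are \'etale, and the degrees of their first projections add up to at least $5$.

The sets $\overline{\Gamma}_j\setminus\Gamma_j$ have dimension at most one. So we can choose a dense affine open subset $U\subset M$ that avoids their first projections, over which the first projections of the $\Gamma_j$'s are quasi-finite, and on which $\Delta(R_x)\neq 0$. Each $\Gamma_j\cap(U\times U)$ is then nonempty, irreducible and closed in $U\times U$. Choose $q_0$ such that the $e_i$'s and all these varieties are defined over $\FF_{q_0}$, and apply Theorem \ref{thm:HLW} to each of them.
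\end{proof}

\subsection{Construction of the curves}

Let $q$ be a large power of $q_0$. Given $R\in B_2$, denote by $R^{(q)}$ the quadratic form obtained by raising its coefficients to the power $q$. Since $e_i\in\FF_q$, we have $R^{(q)}(e_i)=R(e_i)^q$. We can therefore define a quartic $\varphi_R$ and a cubic $K_R$ by
\begin{equation}\label{eq:frobenius}
\varphi_R(e_i)=R(e_i)^{(q+3)/2}\quad (i=1,\ldots,5),\qquad \varphi_R^2=R^3R^{(q)}+PK_R.
\end{equation}
Their coefficients are forms on $B_2$, of degrees $(q+3)/2$ and $q+3$ respectively. If $R=R_x$, then \eqref{eq:frobenius} is the specialization of \eqref{eq:universal} at $y=x^{(q)}$.

Let $\Sigma_q\subset\PP(B_2)$ be the set of points where \eqref{eq:frobenius} is a cuspidal solution and $\Delta(R)\neq 0$. The fibers of $M\to\PP(B_2)$ have at most $16$ points, so Corollary \ref{cor:count} gives
\begin{equation}\label{eq:Sigma}
\#\Sigma_q\geq\frac{5}{16}q^2-O(q^{3/2}).
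\end{equation}
The form $\Res(\varphi_R,R)$ vanishes at no point of $\Sigma_q$. In particular, it is not identically zero.

\begin{prop}\label{prop:curve}
There exists an integer $N$, independent of $q$, such that
$$F_q(R):=\frac{\Delta(R)^N\,\Disc(K_R)}{\Res(\varphi_R,R)^3}$$
is a nonzero form of degree $q+7N-9$ on $B_2$. The plane curve $F_q=0$ has a cusp at every point of $\Sigma_q$.
\end{prop}

\begin{proof}
Let $A$ be the coordinate ring of $\widehat M\times\widehat M$. Apply Lemma \ref{lem:factor} to \eqref{eq:universal}, in the completed local rings at the closed points where $\Delta(R_x)\neq 0$. Since membership in an ideal can be tested in these rings, $\Res(\varphi_{x,y},R_x)^3$ divides $\Disc(K_{x,y})$ in $A[\Delta(R_x)^{-1}]$. Thus there exist $N\geq 0$ and $G\in A$ such that
$$\Delta(R_x)^N\,\Disc(K_{x,y})=\Res(\varphi_{x,y},R_x)^3\,G(x,y).$$
This identity does not involve $q$. Specializing it at $y=x^{(q)}$, we see that the rational function $F_q$ pulls back to the regular function $G(x,x^{(q)})$ on $\widehat M$. As $\widehat M\to B_2$ is finite and surjective, $F_q$ is integral over the coordinate ring of $B_2$. This ring is normal, so $F_q$ is a polynomial. The form $\Res(\varphi_R,R)$ has degree $(q+3)+4$, hence $F_q$ is homogeneous of degree
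$$7N+4(q+3)-3(q+7)=q+7N-9.$$

Let $R$ represent a point of $\Sigma_q$, and write $K_R=L^3$. Near this point, $F_q$ and $\Disc(K_R)$ differ by a unit, and $R\mapsto K_R$ defines a morphism to $\PP(B_3)$. We differentiate the second equality of \eqref{eq:frobenius} in a direction $\dot R\in B_2$. The coefficients of $R^{(q)}$ are $q$-th powers, so their derivatives vanish and we obtain exactly \eqref{eq:linearized}. By Lemma \ref{lem:rigid}, the induced map
$$B_2/kR\longrightarrow B_3/L^2B_1$$
from the tangent plane to the normal space of $C$ is injective. Lemma \ref{lem:transversal} shows that $F_q=0$ has a cusp at this point. In particular, $F_q\neq 0$.
\end{proof}

\begin{thm}\label{thm:large}
Let $p\geq 5$. For infinitely many powers $q$ of $p$, there exists a reduced plane curve over $\overline{\FF}_p$ of degree at most $q+O(1)$ with at least $\frac{5}{16}q^2-O(q^{3/2})$ ordinary cusps, where the implied constants depend only on $p$. Consequently,
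$$\frac{5}{16}\leq\lim_{d\to\infty}\frac{\kappa_p(d)}{d^2}\leq\frac13.$$
\end{thm}

\begin{proof}
Take the reduced curve underlying $F_q=0$. Since $F_q=0$ is already reduced near each of its cusps, the first assertion follows from Proposition \ref{prop:curve} and \eqref{eq:Sigma}. The second one then follows from Lemma \ref{lem:limit}.
\end{proof}

\begin{rem}
We have not studied the other singular points of the curves $F_q=0$, nor their irreducibility. We do not know whether $\gamma_p=1/3$ for some $p\geq 5$, or whether $\gamma_p$ is the same for all these primes.
\end{rem}

\end{document}
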